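\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\Ch}{\widehat{\C}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\zh}{\hat{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

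\title[Hierarchical hyperbolicity and ball quotients]{A short proof of hierarchical hyperbolicity for arrangement complements in ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Wright proved that the complement of an orthogonal hyperplane arrangement in a complex ball quotient has hierarchically hyperbolic fundamental group, under a necessary condition at the cusps. We give a simpler proof. The quasi-lines in the hierarchy come from two explicit formulas, and all the projections obey one contraction estimate, which lets us check the axioms directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Masur and Minsky described the large-scale geometry of a mapping class group through its projections to curve complexes \cite{MM}. Behrstock, Hagen and Sisto turned that description into the notion of a hierarchically hyperbolic group, or HHG \cite{BHS}. Allcock and Wright recently found many such groups in algebraic geometry, starting with this one.

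\begin{theorem}[{\cite[Theorem 1.1]{AW}}]\label{T:cubic}
The moduli space of smooth complex cubic surfaces has hierarchically hyperbolic orbifold fundamental group.
\end{theorem}

They deduce it from the following general theorem. Our purpose is to prove that theorem more simply.

\begin{theorem}[{Main theorem, \cite[Theorem 1.2]{AW}}]\label{T:main}
Let $\cH$ be an arrangement of hyperplanes in the complex $n$-ball $B$. Assume that
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} the arrangement is locally finite;
\item\label{B} distinct hyperplanes are disjoint or orthogonal;
\item a lattice $\Gamma\subset\mathrm{PU}(n,1)$ preserves $\cH$; and
\item\label{D} every cusp of $\Gamma$ is a limit point of a one-dimensional stratum, that is, of a nonempty intersection of $n-1$ hyperplanes.
\end{enumerate}
Then $\Gh=\pi_1^{\mathrm{orb}}(\Gamma\backslash(B-\cH))$ is an HHG.
\end{theorem}

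When $n=1$ the hyperplanes are points. It must then be understood, as it is in \cite[Section 4]{AW}, that they form finitely many orbits, since otherwise $\Gh$ is not finitely generated. In that case $\Gh$ is virtually free or cocompact Fuchsian, so it is hyperbolic and hence an HHG. From now on $n\ge2$.

\subsection{The proof}
We keep the outline of the hierarchy found in \cite{AW}. We replace the construction of its quasi-lines and shorten the verification of the axioms.

\runin{The hyperbolic spaces.} The completed universal cover $\Bh$ of $B-\cH$ is CAT($-1$). Each stratum of $\Bh$ contributes an electrification of itself. Each horoball contributes $n-1$ tree-like spaces and a quasi-line for the center of the Heisenberg group. Each hyperplane contributes a quasi-line for the angle around it. In \cite[Sections 6--8]{AW} the quasi-lines are made by ``swaddling'' $\R$-bundles over singular spaces, which requires bounds on the holonomy of all triangles. We use formulas instead.

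\runin{Angles.} Let $h$ be the Hermitian form defining $B$. Near the hyperplane $r^\perp$ we measure angle by
\[
\arg\frac{h(x,r)}{h(x,o)},
\]
where $o$ is any point of $B$. Changing $o$ adds a function of oscillation at most $2\pi$, and this is all the equivariance we need. Inside a horoball, one factor in the formula is replaced by a visual angle. We obtain a single continuous function on the complement of the hyperplane.

\runin{Centers.} On a horosphere minus the arrangement, periodic Green's functions correct the contact form to a closed form. Its primitive on the universal cover is unbounded near the hyperplanes, and a sum of truncated visual angles cancels this.

\runin{The axioms.} Each domain $U$ has a convex core $K_U\subset\Bh$, and its projection is coarsely constant along any geodesic that keeps a definite distance from $K_U$. For angles this holds even when the geodesic runs deep into horoballs that the hyperplane enters. We can therefore treat the four kinds of domain largely together, and we need no separate criterion for hierarchical hyperbolicity.

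\runin{Architecture.} Sections \ref{S:background} and \ref{S:definition} contain background. Section \ref{S:model} describes $\Bh$ and states the estimates we want, and Sections \ref{S:strata}--\ref{S:angles} construct projections satisfying them. Sections \ref{S:relations} and \ref{S:proof} check the axioms.

\subsection{Previous work}
The use of $\Bh$, the four kinds of domain, their relations, and the use of orthogonal sets as containers are due to Allcock and Wright. So is most of the geometry in Section \ref{S:model}, and so is the idea of reading angles on a horosphere from directions at a cone point. Several arguments in Section \ref{S:proof} are streamlined forms of theirs. We prove all of this here and assume no result of \cite{AW}. Apart from standard comparison geometry and complex hyperbolic geometry, the outside inputs to Theorem \ref{T:main} are Allcock's CAT($-1$) theorem \cite{Allcock} and the electrification lemma of \cite{KR}. Both are also inputs to \cite{AW}.

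The bound behind our angle formula is the classical bound on Cartan's angular invariant \cite[Chapter 7]{Goldman}. Quasi-lines were built from quasimorphisms in \cite[Lemma 4.15]{ABO}, and used in hierarchies in \cite{HRSS}. Sums of truncated local contributions are a known source of quasi-cocycles; see \cite{HO}. Our compactness argument for the uniqueness axiom is in the spirit of Wolpert's analysis of limits of Weil--Petersson geodesics \cite[Section 7]{Wolpert}.

\section{Background on geometry}\label{S:background}

A bound is \emph{uniform} if it depends only on $\Gamma$, $\cH$ and the choices fixed in Section \ref{S:model}. We write $a\approx a'$, and call $a$ and $a'$ \emph{close}, when their distance is uniformly bounded.

\subsection{Quasi-lines}

\begin{lemma}\label{L:quasiline}
Let $C>0$, let $f:Z\to\R$ have $C$-dense image, and let $\zeta:Z\times Z\to\R$ satisfy $|\zeta(x,y)-(f(y)-f(x))|\le C$. Let $L(\zeta)$ be the graph on $Z$ with an edge from $x$ to $y$ whenever $|\zeta(x,y)|\le4C$. Then $f$ is a quasi-isometry $L(\zeta)\to\R$, with constants depending only on $C$.
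\end{lemma}

\begin{proof}
Along an edge $f$ changes by at most $5C$. Points whose values differ by at most $3C$ are adjacent, so by density any $x,y$ are joined by at most $|f(x)-f(y)|/C+1$ edges.
\end{proof}

\subsection{Electrification}

\begin{proposition}[{\cite[Proposition 2.6]{KR}}]\label{P:KR}
Let $Y$ be a connected $\delta$-hyperbolic graph with a family of $C$-quasiconvex subgraphs. Form $Y'$ by joining any two vertices that lie in a common member of the family. Then $Y'$ is hyperbolic, and a geodesic of $Y$ is at bounded Hausdorff distance in $Y'$ from any geodesic of $Y'$ with the same ends. The constants depend only on $\delta$ and $C$.
\end{proposition}

\subsection{Comparison geometry}
Let $K$ be a nonempty closed convex subset of a complete CAT($-1$) space. The function $d(\cdot,K)$ is convex. The nearest-point projection $p_K$ is $1$-Lipschitz and is constant on $[x,p_Kx]$; see \cite[II.2]{BH}. We use three standard consequences of thin triangles, in which the error $C$ is universal.
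\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The set $p_K([x,y])$ lies in the $C$-neighborhood of $[p_Kx,p_Ky]$.
\item\label{T2} If $K'\subset K$ is closed and convex, then $d(p_{K'}p_Kx,p_{K'}x)\le C$.
\item\label{T3} $\diam p_{[x,y]}(K)\le d(p_Kx,p_Ky)+C$.
\end{enumerate}
We also need the usual contraction property, as a bound on length.

\begin{lemma}\label{L:contract}
If a geodesic segment $\gamma$ stays at distance at least $\eta>0$ from $K$, then $p_K\circ\gamma$ has length at most $\pi/\sinh\eta$.
\end{lemma}

\begin{proof}
In the hyperbolic plane, trigonometry gives
\[
\cosh d(x,y)-1\ge\cosh d(x,K)\cosh d(y,K)\,\bigl(\cosh d(p_Kx,p_Ky)-1\bigr),
\]
and shows that $u(s)=\sinh d(\gamma(s),K)$ satisfies $u''\ge u$ in the comparison sense. Both facts pass to CAT($-1$) spaces. Indeed, by Reshetnyak's theorem \cite{Res}, the quadrilateral $x,y,p_Ky,p_Kx$ is filled by a $1$-Lipschitz image of a convex hyperbolic quadrilateral with the same side lengths. In that model the two feet are still the nearest points of the side joining them.

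So $p_K\circ\gamma$ has speed at most $1/\cosh d(\gamma(s),K)\le1/u(s)$. If $u$ is least at $s_0$, then $u(s)\ge\sinh\eta\,\cosh(s-s_0)$. Now integrate.
\end{proof}

\subsection{Complex hyperbolic geometry}
See \cite{Goldman} for this material. The ball $B$ is the set of negative lines for a Hermitian form $h$ of signature $(n,1)$, with curvature in $[-4,-1]$. We use the same letter for a point of $\overline B$ and a vector representing it. Any point of $B$ is the origin of \emph{ball coordinates} $w\in\C^n$, $|w|<1$. In these, the metric is Euclidean at $0$ and $|w|=\tanh d(0,w)$.

\begin{lemma}\label{L:forms}
Let $o,o'\in\overline B$, and let $r$ be a positive vector.
\begin{enumerate}
\item The function $h(\cdot,o')/h(\cdot,o)$ has a continuous argument on $B$, which is $2$-Lipschitz and has oscillation at most $2\pi$.
\item At distance $d>0$ from $r^\perp$, the differential of $\arg\bigl(h(\cdot,r)/h(\cdot,o)\bigr)$ has norm at most $2+1/d$.
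\end{enumerate}
\end{lemma}

\begin{proof}
Center ball coordinates at the point in question. After a rotation, and up to constant factors, the two functions are
\[
\frac{1-w\cdot\bar o'}{1-w\cdot\bar o}\qquad\text{and}\qquad\frac{w_1-\tanh d}{1-w\cdot\bar o},\qquad\text{with }|o|,|o'|\le1.
\]
The function $1-w\cdot\bar o$ has positive real part, and its logarithmic derivative at $0$ has norm at most $1$. The same holds for $o'$. Finally, $\coth d\le1+1/d$.
\end{proof}

A horoball centered at $c\in\partial B$ is the set $\{t\ge0\}$ in \emph{horospherical coordinates} $(t,v,z)\in\R\times\R\times\C^{n-1}$, in which the metric of $B$ is
\begin{equation}\label{E:metric}
dt^2+e^{-2t}|dz|^2+e^{-4t}\omega^2,\qquad\omega=dv-\sum_i\operatorname{Im}(\bar z_i\,dz_i).
\end{equation}
The horoball determines $t$ and $\omega$, and determines $z$ up to a unitary affine map. The affine functions of $z$ are the ratios $h(\cdot,r)/h(\cdot,c)$ with $r\perp c$. So hyperplanes through $c$ correspond to affine hyperplanes in $\C^{n-1}$, and this correspondence preserves intersection and orthogonality.

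\subsection{Branched covers}
Put $B^\circ=B-\cH$. Let $\Bh^\circ$ be its universal cover, $\Bh$ the metric completion of $\Bh^\circ$, and $b:\Bh\to B$ the natural $1$-Lipschitz map. The group $\Gh$ consists of all lifts of elements of $\Gamma$ to $\Bh^\circ$. It contains $\pi_1(B^\circ)$ and acts on $\Bh$ by isometries.

\begin{theorem}[{\cite[Section 3]{Allcock}}]
Under assumptions \ref{A} and \ref{B}, the space $\Bh$ is \textup{CAT(}$-1$\textup{)}.
\end{theorem}

\section{The definition of hierarchical hyperbolicity}\label{S:definition}

We use the usual form of the axioms, which comes from \cite[Definition 1.1 and Proposition 1.11]{BHS}; see for example \cite[Definitions 3.1 and 3.2]{FMS}.

\begin{definition}
A \emph{hierarchically hyperbolic structure} on a quasi-geodesic space $\cX$ consists of a set $\fS$, hyperbolic spaces $\cC(U)$ and maps $\pi_U:\cX\to\cC(U)$ for $U\in\fS$, subject to the axioms below. All constants, including those of hyperbolicity, are uniform. We write $d_U(x,y)$ for the distance from $\pi_Ux$ to $\pi_Uy$.
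\begin{enumerate}[label=(H\arabic*)]
\item\label{H:proj} \textbf{Projections.} Each $\pi_U$ is coarsely Lipschitz and coarsely onto.
\item\label{H:rel} \textbf{Relations.} There is a partial order $\sqsubseteq$ on $\fS$, called nesting, with a largest element and chains of bounded length. There is a symmetric anti-reflexive relation $\perp$ such that $U\sqsubseteq V\perp W$ implies $U\perp W$. We write $\sqsubset$ for proper nesting, and $U\pitchfork V$ if $U,V$ are neither comparable nor orthogonal.
\item\label{H:cont} \textbf{Containers.} If $U\sqsubseteq W$, then the elements nested in $W$ and orthogonal to $U$, if there are any, are all nested in one element $Q\sqsubset W$.
\item\label{H:rho} \textbf{Relative projections.} If $U\sqsubset V$ or $U\pitchfork V$, there is a nonempty set $\rho^U_V\subset\cC(V)$ of bounded diameter. If $U\sqsubseteq V$, then $\rho^U_W\approx\rho^V_W$ whenever both are defined.
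\item\label{H:cons} \textbf{Consistency.} If $U\pitchfork V$ and $x\in\cX$, then $\pi_Ux\approx\rho^V_U$ or $\pi_Vx\approx\rho^U_V$.
\item\label{H:BGI} \textbf{Bounded geodesic image.} There is $D$ such that, if $U\sqsubset V$ and a geodesic from $\pi_Vx$ to $\pi_Vy$ stays $D$ away from $\rho^U_V$, then $\pi_Ux\approx\pi_Uy$.
\item\label{H:LL} \textbf{Large links.} Given $V$ and $x,y\in\cX$, there is a list of $O(d_V(x,y)+1)$ elements properly nested in $V$, such that $\pi_Ux\approx\pi_Uy$ for each $U\sqsubset V$ nested in none of them.
\item\label{H:real} \textbf{Partial realization.} Given pairwise orthogonal $U_j$ and points $\xi_j\in\cC(U_j)$, there is $x\in\cX$ with $\pi_{U_j}x\approx\xi_j$ for all $j$, and with $\pi_Vx\approx\rho^{U_j}_V$ whenever the latter is defined.
\item\label{H:uniq} \textbf{Uniqueness.} For each $\kappa$, there is a bound on $d_\cX(x,y)$ over all pairs with $d_U(x,y)\le\kappa$ for every $U$.
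\end{enumerate}
A finitely generated group is an HHG if it acts properly and coboundedly on such a space $\cX$, acts on $\fS$ with finitely many orbits preserving the relations, and acts on $\bigsqcup\cC(U)$ by isometries $\cC(U)\to\cC(gU)$ for which the $\pi_U$ and $\rho^U_V$ are equivariant.
\end{definition}

Note that $\rho^U_V$ is required exactly when $V$ is neither nested in $U$ nor orthogonal to it.

\section{The model space and statement of the goal}\label{S:model}

\subsection{Local models}
Let $y\in\Bh$. Choose ball coordinates centered at $b(y)$ in which the hyperplanes through $b(y)$ are $w_1=0,\dots,w_k=0$, and an open ball $O$ about $b(y)$ meeting no others. Linking numbers with these hyperplanes show that $\pi_1(O-\cH)=\Z^k$ injects into $\pi_1(B^\circ)$. So the ball about $y$ of the same radius consists of the points $w\in O$, each with a real value of $\arg w_j$ for every $j\le k$ with $w_j\ne0$. Convergence in it means convergence of $w$ and of the arguments of those $w_j$ whose limit is nonzero. We call this ball a \emph{chart}.

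The stabilizer of $y$ in $\pi_1(B^\circ)$ is this $\Z^k$. Its $j$th generator adds $2\pi$ to $\arg w_j$, and is called a \emph{meridian}. By linking numbers again, no other element of $\Z^k$ is a meridian at any point. A \emph{hyperplane of $\Bh$} is the fixed set of a meridian, so it is closed and convex. The hyperplanes that meet a chart do so in the $k$ sets $\{w_j=0\}$. In particular, hyperplanes that meet have commuting meridians.

If $H$ lies over $r^\perp$ and $x$ lies in a chart meeting $H$, then
\begin{equation}\label{E:down}
d(x,H)=d(b(x),r^\perp),
\end{equation}
because the perpendicular from $w$ to $\{w_j=0\}$ just shrinks $w_j$, and so lifts with constant arguments.

\subsection{Horoballs}
Every small enough horoball at a cusp $c$ meets only hyperplanes through $c$. To see this, fix one horoball at $c$. As $n\ge2$, a hyperplane meeting it meets its boundary, on which the stabilizer $\Gamma_c$ is cocompact. So these hyperplanes form finitely many $\Gamma_c$-orbits, and $t$ is bounded above on each one that misses $c$.

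Choose a $\Gamma$-invariant family of horoballs $\{t\ge0\}$, one at each cusp, such that the larger horoballs $\{t\ge-1\}$ are disjoint and have the property above. By \ref{D} and \ref{B}, we may take $n-1$ of the hyperplanes through $c$ to be $z_1=0,\dots,z_{n-1}=0$. Any other is parallel or orthogonal to each of these, and cannot be orthogonal to all. So the hyperplanes through $c$ are
\[
\{z_i=\sigma\},\qquad\sigma\in\Sigma_i,\quad1\le i\le n-1,
\]
for nonempty closed discrete sets $\Sigma_i\subset\C$. A finite index subgroup of $\Gamma_c$ acts cocompactly on each factor $\C$, preserving $\Sigma_i$. By Bieberbach's theorem, $\Sigma_i$ is invariant under a lattice of translations.

Let $\Ch_i$ be the metric completion of the universal cover of $\C-\Sigma_i$. The added points are \emph{cone points}, of infinite angle. The set $\{t\ge-1\}-\cH$ is $\pi_1$-injective in $B^\circ$, since it is a deformation retract of the complement of the hyperplanes through $c$. Therefore each component of $b^{-1}\{t\ge-1\}$ is a product
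\[
[-1,\infty)\times\R\times\Ch_1\times\dots\times\Ch_{n-1},
\]
with coordinates $(t,v,\zh_1,\dots,\zh_{n-1})$ and lengths given by \eqref{E:metric}. Its subset $T=\{t\ge0\}$ is a \emph{horoball of $\Bh$}, and $t$ is the \emph{depth}.

Raising $t$ to $0$ wherever it is negative shortens paths, so $T$ is locally convex. Being closed and connected, it is convex \cite[II.4.14]{BH}. The hyperplanes meeting $T$ correspond to the cone points $q$ of the factors: if $q\in\Ch_i$, then $H_q\cap T=\{\zh_i=q\}$. At depth $t$ the map $\zh=(\zh_i)$ stretches lengths by at most $e^t$. Conversely, a piecewise linear path of length $\ell$ in $\prod\Ch_i$ has \emph{horizontal lifts}, on which $dt=\omega=0$, of length $e^{-t}\ell$.

\subsection{Cores}
From now on hyperplanes and horoballs are those of $\Bh$. We use four terms.
\begin{itemize}
\item A \emph{stratum} is a nonempty intersection of hyperplanes. Strata are closed, and we allow both points and $\Bh$ itself.
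\item A \emph{wall} is a hyperplane or a horoball.
\item A wall \emph{crosses} a stratum $S$ if it meets $S$ without containing it.
\item A \emph{core} is a stratum or a horoball.
\end{itemize}
By the charts, a stratum cut out by $k$ hyperplanes has complex dimension $n-k$ and lies in no other hyperplane. If a stratum meets a horoball $T$, the intersection is given by setting some of the $\zh_i$ equal to cone points. In particular, lowering the depth of a point of $T$ to $0$ keeps it in every core that contained it.

\begin{lemma}\label{L:cores}
If cores $K,K'$ meet, then $p_K(K')\subset K\cap K'$. Finitely many cores that meet pairwise have a common point.
\end{lemma}

\begin{proof}
Suppose $K'$ is a stratum. The meridians defining it preserve $K$, so they commute with $p_K$ and fix $p_K(K')$ pointwise. Now suppose $K'$ is a horoball, $K$ is a stratum, and $x\in K'$. By the first case $p_{K'}p_Kx$ lies in $K$. It is no farther from $x$ than $p_Kx$ is, so it equals $p_Kx$. Distinct horoballs are disjoint, so there are no other cases. For the last claim, inductively project a common point of all cores but one to the remaining core.
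\end{proof}

\subsection{Uniformity}
Call a point \emph{shallow} unless it has depth greater than $1$ in a horoball. The shallow points are covered by the $\Gh$-translates of a compact set. Indeed, $\Gamma$ is cocompact on their image in $B$, and in a chart the points of a smaller closed ball with all arguments in $[0,2\pi]$ form a compact set.

Shrink the charts so that every wall meeting a chart contains its center. Fix $0<\eps<1/100$ so that the closed $10\eps$-ball about any shallow point lies in a chart, and so that distinct points of any $\Sigma_i$ are more than $10\eps$ apart. Then
\begin{equation}\label{E:sep}
\text{cores that come within $10\eps$ of one shallow point have a common point.}
\end{equation}
Also, for a cone point $q\in\Ch_i$ of a horoball $T$,
\begin{equation}\label{E:near}
x\in\partial T\ \text{ and }\ d(x,H_q)\le\eps\quad\Longrightarrow\quad d(\zh_ix,q)\le2\eps,
\end{equation}
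since the perpendicular from $x$ to $H_q$ has depth at most $\eps$.

\begin{lemma}\label{L:parallel}
Two disjoint cores at distance less than $3\eps$ are strata meeting a common horoball $T$. In $T$, some $\zh_i$ is constant on both, with different values.
\end{lemma}

\begin{proof}
By \eqref{E:sep}, a point of one within $3\eps$ of the other has depth greater than $1$ in some $T$. So both cores meet $T$, and being disjoint, neither is $T$. The last claim follows from the description of strata in $T$.
\end{proof}

\subsection{The goal}
The group $\Gh$ is finitely generated: deleting from $\Gamma\backslash B$ the cusp neighborhoods and a regular neighborhood of $\Gamma\backslash\cH$ leaves a compact orbifold with fundamental group $\Gh$. Choose a finite union $\cX\subset\Bh$ of $\Gh$-orbits that misses all walls and comes within $\eps$ of each point outside the open horoballs. It is closed and discrete, and has finite point stabilizers. Add finitely many orbits of edges to make $\cX$ a connected graph, with metric $d_\cX$. Then $\Gh$ acts on $\cX$ properly and coboundedly. The letter $d$ still denotes distance in $\Bh$ or $\Ch_i$.

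The \emph{domains} and their cores are as follows.
\begin{center}
\begin{tabular}{lll}
Domain $U$ & One for each & Core $K_U$\\ \hline
stratum domain $S$ & stratum $S$ & $S$\\
tree domain $T_i$ & factor $\Ch_i$ of a horoball $T$ & $T$\\
center domain $A_T$ & horoball $T$ & $T$\\
angle domain $A_H$ & hyperplane $H$ & $H$
\end{tabular}
\end{center}
We call $A_T$ and the $T_i$ the \emph{cusp domains} of $T$. In the next three sections we construct uniformly hyperbolic spaces $\cC(U)$ and maps $\pi_U$ to them, defined at least on $\Bh-K_U$, with two properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For each $\eta>0$ there is $C(\eta)$, independent of $U$, such that $d_U(x,y)\le C(\eta)$ whenever $[x,y]$ stays at distance at least $\eta$ from $K_U$.
\item\label{P2} If $U$ is not an angle domain, then $\pi_U$ is defined outside the open horoballs, and $\pi_Ux\approx\pi_Uy$ for such points with $d(x,y)\le\eps$.
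\end{enumerate}
The constructions are canonical, so they are $\Gh$-equivariant. We will often use \ref{P1} in the following form.

\begin{lemma}\label{L:gate}
If a core $K$ meets $K_U$ and $d(p_Kx,K_U)\ge\eps$, then $\pi_Ux\approx\pi_Up_Kx$.
\end{lemma}

\begin{proof}
The $1$-Lipschitz map $p_K$ sends $[x,p_Kx]$ to $p_Kx$, and sends $K_U$ into itself by Lemma \ref{L:cores}. So $[x,p_Kx]$ stays $\eps$ away from $K_U$.
\end{proof}

\section{Stratum domains}\label{S:strata}

For a stratum $S$, let $\cC(S)$ be the graph with vertex set $S$ in which two points are adjacent if they are within $\eps$, or if they lie in a common wall crossing $S$. The edges of the first kind form a graph uniformly quasi-isometric to $S$, and the walls meet $S$ in convex sets. So $\cC(S)$ is uniformly hyperbolic by Proposition \ref{P:KR}.

Put $\pi_S=p_S$. This map is defined and uniformly coarsely Lipschitz on all of $\Bh$, which gives \ref{P2}. Lemma \ref{L:contract} gives \ref{P1}.

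\section{Cusp domains}

Fix a horoball $T$. There are finitely many orbits of horoballs, so bounds depending on $T$ are uniform.

\subsection{Tree domains}

\begin{lemma}
Each $\Ch_i$ is \textup{CAT(0)} and hyperbolic.
\end{lemma}

\begin{proof}
Take a periodic triangulation of $\C$ by Euclidean triangles with vertex set $\Sigma_i$, and lift it to $\Ch_i$. The result is simply connected, has finitely many shapes, and has lines as vertex links. So it is CAT(0) \cite[II.5]{BH}. Its dual graph is a tree, because $\C-\Sigma_i$ deformation retracts to the dual graph downstairs. Thus each closed edge separates $\Ch_i$.

Given $x,y$, take the chain of triangles in the dual tree from one containing $x$ to one containing $y$. The rest of $\Ch_i$ is attached to the chain along single edges, so the chain contains $[x,y]$. Every path from $x$ to $y$ meets each triangle of the chain, and so passes close to each point of $[x,y]$. Hence geodesic triangles are thin.
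\end{proof}

Put $\cC(T_i)=\Ch_i$ and $\pi_{T_i}=\zh_i\circ p_T$, defined on all of $\Bh$.

For a cone point $q\in\Ch_i$ and $x\ne q$, let $a_q(x)\in\R$ be the direction in which $[q,x]$ leaves $q$. We parametrize directions so that, within $10\eps$ of $q$, the function $a_q$ is a branch of $\arg(z_i-\sigma)$, where $\sigma\in\Sigma_i$ lies below $q$. Two segments leaving $q$ in directions at least $\pi$ apart form a geodesic. Therefore
\begin{equation}\label{E:visual}
q\notin[x,y]\quad\Longrightarrow\quad|a_q(x)-a_q(y)|<\pi.
\end{equation}
By CAT(0) angle comparison, the pointwise Lipschitz constant of $a_q$ at $x$ is at most $1/d(x,q)$. We also regard $a_q$ as a function on $T-H_q$, through $\zh_i$.

\subsection{Center domains}

\begin{proposition}\label{P:center}
There is a canonical function $\zeta_T:\partial T\times\partial T\to\R$ such that
\begin{enumerate}
\item $\zeta_T(x,y)+\zeta_T(y,y')\approx\zeta_T(x,y')$;
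\item $\zeta_T(x,y)\approx0$ if $d(x,y)<2\eps$; and
\item $\zeta_T(x,y)\approx v(y)-v(x)$ if $\zh(x)=\zh(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_i$ be a solution of
\[
\Delta G_i=2-2\pi\lambda_i\sum_{\sigma\in\Sigma_i}\delta_\sigma
\]
that is periodic under the translation lattice of $\Sigma_i$. Here $\lambda_i>0$ is the constant for which the right side has mean zero. Then $G_i$ is unique up to a constant, so the $1$-form $\beta_i=*dG_i$ on $\C-\Sigma_i$ is canonical. Its derivative is twice the area form, and $\beta_i+\lambda_i\,d\arg(z_i-\sigma)$ is smooth at each $\sigma\in\Sigma_i$.

By \eqref{E:metric}, the form $\omega+\sum\beta_i$ is closed. It therefore equals $du$ for a function $u$ on the simply connected manifold $\partial T\cap\Bh^\circ$. Write $\{a\}=a$ if $|a|\ge2\pi$, and $\{a\}=0$ otherwise. For $x,y\in\partial T\cap\Bh^\circ$ put
\[
\zeta(x,y)=u(y)-u(x)+\sum_i\lambda_i\sum_{q\in\Ch_i}\{a_q(y)-a_q(x)\}.
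\]
The inner sums run over cone points, and are finite by \eqref{E:visual}. The function $\zeta$ is antisymmetric and satisfies (3) exactly.

For (1), add up $\zeta$ around a triple of points. The $u$ terms cancel. For each $q$ the three differences of $a_q$ add to zero, so their truncations add to at most $6\pi$ in absolute value. Suppose the truncations do not add to zero. Then one difference has size at least $2\pi$, so another has size at least $\pi$. By \eqref{E:visual}, $q$ lies on two sides of the corresponding geodesic triangle in $\Ch_i$. It must be the point where those sides part: otherwise $a_q$ agrees at their far ends, and the truncations cancel. So at most three cone points in each factor contribute.

For (2), join $x$ to $y$ in $\Bh^\circ$ by a path of length less than $2\eps$, and set $t=0$ along it. The new path has length less than $3\eps$, so the integral of $\omega$ over it is bounded. Consider its image in $\Ch_i$. If the image stays $\eps$ away from a cone point $q$, then $a_q$ changes by less than $3$, and $q$ contributes nothing. If this holds for all $q$, then $\beta_i$ is uniformly bounded on the path. Otherwise it fails for exactly one $q$, and the image lies within $4\eps$ of $q$. Then $\int\beta_i\approx-\lambda_i(a_q(y)-a_q(x))$, which the term for $q$ cancels up to $2\pi\lambda_i$.

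Finally, for $x,y\in\partial T$ let $\zeta_T(x,y)$ be the upper limit of $\zeta(x',y')$ as $x'\to x$ and $y'\to y$ in $\partial T\cap\Bh^\circ$. By (1) and (2) for $\zeta$, it is close to $\zeta(x',y')$ for all nearby $x',y'$. So it inherits the three properties.
\end{proof}

By (1) and (3), Lemma \ref{L:quasiline} applies with $f=\zeta_T(x_0,\cdot)$ for any $x_0\in\partial T$. Using one constant $C$ for all horoballs, put $\cC(A_T)=L(\zeta_T)$, and put $\pi_{A_T}=p_T$ outside the interior of $T$.

Property \ref{P2} holds for $A_T$ by (2), and for $T_i$ because $\zh_i$ stretches lengths by at most $e^t$. If $[x,y]$ stays $\eta$ away from $T$, then Lemma \ref{L:contract} bounds the length of the path $p_T([x,y])$ in $\partial T$. Cutting this path into steps of length at most $\eps$ gives \ref{P1} for all cusp domains.

\subsection{Enough projections}

\begin{lemma}\label{L:horoball}
If $x,y\in\partial T$ and $d_U(x,y)\le\kappa$ for all cusp domains $U$ of $T$, then $d(x,y)$ is bounded in terms of $\kappa$.
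\end{lemma}

\begin{proof}
A horizontal path of length at most $n\kappa$ in $\partial T$ joins $x$ to a point $y'$ with $\zh(y')=\zh(y)$. Parts (1) and (2) of Proposition \ref{P:center} bound $\zeta_T(x,y')$. The hypothesis bounds $\zeta_T(x,y)$. So $\zeta_T(y',y)$ is bounded, and by (3) so is $v(y)-v(y')$.
\end{proof}

\section{Angle domains}\label{S:angles}

Fix a hyperplane $H$, lying over $r^\perp$. Let $N$ be its closed $\eps$-neighborhood, which is convex.

\subsection{A preparatory lemma}

\begin{lemma}\label{L:speed}
Suppose $H=H_q$ meets the horoball $T$. At a point $x\in T$ at distance $d>0$ from $H$, the pointwise Lipschitz constant of $a_q$ is at most $1/d$. If $d\ge1$, it is at most $e^{1-d}$.
\end{lemma}

\begin{proof}
Put $s=e^{-t(x)}d(\zh_ix,q)$. The Lipschitz constant is at most $1/s$. A horizontal path from $x$ to $H$ shows that $d\le s$. If $s\ge1$, then increasing the depth by $\log s$ before moving horizontally shows that $d\le\log s+1$.
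\end{proof}

\subsection{The angle function}

\begin{proposition}\label{P:angle}
For each $o\in B$ there is a continuous function $\theta_o:\Bh-H\to\R$, canonical up to an additive constant, with the following properties.
\begin{enumerate}
\item Each difference $\theta_o-\theta_{o'}$ has oscillation at most $2\pi$.
\item In a small chart centered on $H$, with $H=\{w_1=0\}$, the difference $\theta_o-\arg w_1$ extends to a continuous function of $w$.
\item The meridian of $H$ adds $2\pi$ to $\theta_o$. The meridians of the other hyperplanes meeting $H$ preserve $\theta_o$.
\item If $[x,y]$ stays $\eta$ away from $H$, then $|\theta_o(x)-\theta_o(y)|$ is bounded in terms of $\eta$ and $\eps$.
\item If $H=H_q$ meets a horoball $T$, then $\theta_o-a_q$ has uniformly bounded oscillation on $T-H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $f=h(\cdot,r)/h(\cdot,o)$ as a function on $\Bh$. If a horoball $T$ meets $N$, then $H=H_q$ for a cone point $q$ of $T$, lying over some $\sigma\in\Sigma_i$. On $T$ we have $f=(z_i-\sigma)g$, where $g$ is a constant multiple of $h(\cdot,c)/h(\cdot,o)$. Define $\phi:N-H\to\R/2\pi\Z$ by
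\[
\phi=\begin{cases}\arg f&\text{outside the open horoballs,}\\ a_q+\arg g&\text{in each such }T.\end{cases}
\]
The first formula makes sense by \eqref{E:down}. The two agree wherever $d(\zh_i,q)<10\eps$. This includes the points near $H$ and, by \eqref{E:near}, those near $N\cap\partial T$. So $\phi$ is continuous. By \eqref{E:down} and Lemmas \ref{L:forms} and \ref{L:speed}, its pointwise Lipschitz constant at distance $d$ from $H$ is at most $2+1/d$.

The space $\Bh-H$ is simply connected. Indeed, it is covered by charts, which are convex and meet $\Bh^\circ$ in dense connected sets, so any loop can be pushed into $\Bh^\circ$. Let $\theta_o$ be a real lift of $\phi\circ p_N$.

(1) The difference is a branch of $\arg(h(\cdot,o')/h(\cdot,o))$, composed with $b\circ p_N$. Apply Lemma \ref{L:forms}.

(2) Near the center of the chart $\phi=\arg f$, and $f/w_1$ is a holomorphic function of $w$ without zeros.

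(3) These meridians preserve $H$ and act trivially on $B$, so they preserve $\phi\circ p_N$. Each therefore changes $\theta_o$ by a constant, which we read off from (2).

(4) The part of $[x,y]$ within $2\eps$ of $H$ is an interval. By Lemma \ref{L:contract} for $H$, its length is at most $4\eps+\pi/\sinh\eta$. By the same lemma for $N$, each of the at most two remaining parts projects to a path in $N$ of length at most $\pi/\sinh\eps$. So the path $p_N([x,y])$ has bounded length. It stays $\min(\eta,\eps)$ away from $H$, and the Lipschitz bound applies.

(5) For $x\in T-H$, the point $p_Nx$ lies on $[x,p_Hx]$, which lies in $T$ by Lemma \ref{L:cores}. As $T-H$ is connected, $\theta_o-a_q\circ p_N$ is a branch of $\arg g$ composed with $p_N$, and has oscillation at most $2\pi$. Integrating Lemma \ref{L:speed} along $[x,p_Nx]$ gives $|a_q(x)-a_q(p_Nx)|\le\log(1/\eps)+1$.
\end{proof}

\subsection{The hyperbolic spaces}
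For $x,y\in\Bh-H$ put
\[
\zeta_H(x,y)=\sup_{o\in B}\bigl(\theta_o(y)-\theta_o(x)\bigr).
\]
This function is canonical. By (1) and (3), Lemma \ref{L:quasiline} applies with $C=2\pi$ and $f=\theta_o$, for any $o$. Put $\cC(A_H)=L(\zeta_H)$, and let $\pi_{A_H}$ be the identity map of $\Bh-H$. Property \ref{P1} is (4). By (5) and \eqref{E:visual}, if $H=H_q$ and $x,y\in T$, then
\begin{equation}\label{E:treeangle}
q\notin[\zh_ix,\zh_iy]\quad\Longrightarrow\quad\pi_{A_H}x\approx\pi_{A_H}y.
\end{equation}

\section{Nesting and orthogonality}\label{S:relations}

\subsection{The relations}
The proper nestings between domains are:
\begin{itemize}
\item $S'\sqsubset S$ for strata $S'\subsetneq S$;
\item $A_K\sqsubset S$ if the wall $K$ crosses $S$;
\item $T_i\sqsubset S$ if $S$ meets $T$ and $\zh_i$ is not constant on $S\cap T$;
\item $A_{H_q}\sqsubset T_i$ for the cone points $q\in\Ch_i$.
\end{itemize}
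The orthogonal pairs are:
\begin{itemize}
\item $A_K\perp A_{K'}$ for distinct walls that meet;
\item $A_H\perp S$ if $S\subset H$;
\item $T_i\perp A_T$, and also $T_i\perp T_j$ and $T_i\perp A_{H_q}$ for $j\ne i$ and $q\in\Ch_j$.
\end{itemize}
Three facts can be read from the lists. Each $A_K$ is minimal. Domains that are nested or orthogonal have cores that meet. Finally,
\begin{equation}\label{E:wall}
\text{if a wall $K$ meets $K_U$, then $A_K\sqsubseteq U$ or $A_K\perp U$.}
\end{equation}
An \emph{orthogonal set} is a set of pairwise orthogonal domains.

\begin{lemma}\label{L:relations}
Nesting is a partial order with largest element $\Bh$, and $U\sqsubseteq V\perp W$ implies $U\perp W$. For $U\sqsubseteq W$ there is an orthogonal set $W\ominus U$ of domains properly nested in $W$, such that each domain nested in $W$ and orthogonal to $U$ is nested in a member of $W\ominus U$.
\end{lemma}

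\begin{proof}
Nesting in a stratum persists when the stratum grows. If $A_{H_q}\sqsubset T_i\sqsubset S$, then $\zh_i$ takes all values on $S\cap T$, so $H_q$ crosses $S$. This proves transitivity.

Suppose $U\sqsubset S\perp A_H$, so that $S\subset H$. A substratum of $S$ lies in $H$. A wall crossing $S$ meets $H$ and differs from it. If $T_i\sqsubset S$, then $H$ meets $T$ and fixes a coordinate other than $\zh_i$. In each case $U\perp A_H$. If $U\sqsubset T_i\perp W$, then $U\perp W$ because hyperplanes fixing different coordinates of $T$ meet.

Take $W\ominus U$ to be empty if $U=W$. Do the same if $W=T_i$, since the hyperplanes $H_q$ with $q\in\Ch_i$ are disjoint by Lemma \ref{L:cores}. For $U\sqsubset S$ take
\[
S\ominus U=\begin{cases}
\{A_H: S'\subset H,\ S\not\subset H\}&\text{if }U=S',\\
\{S\cap H\}&\text{if }U=A_H,\\
\{\text{other cusp domains of $T$ nested in $S$}\}&\text{if }U=A_T\text{ or }T_i.
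\end{cases}
\]
The first case is immediate. In the second, a wall other than $H$ that crosses $S$ and meets $H$ also crosses $S\cap H$, by Lemma \ref{L:cores}. If that wall is $T$, a coordinate that varies on both $S\cap T$ and $H\cap T$ varies on their intersection. In the third case, the only domains in question that are not listed are the $A_{H_q}\sqsubset S$ with $q\in\Ch_j$ and $T_j\ne U$. Such an $H_q$ meets $S\cap T$ by Lemma \ref{L:cores} and does not contain $S$, so $T_j\sqsubset S$.
\end{proof}

\subsection{The index set}
Let $\fS$ be the set of nonempty orthogonal sets, and identify a domain $U$ with $\{U\}$. Write $\bU\sqsubseteq\bV$ if each member of $\bU$ is nested in a member of $\bV$. Write $\bU\perp\bV$ if all members of $\bU$ are orthogonal to all members of $\bV$. Put $K_\bU=\bigcap_{U\in\bU}K_U$. If $\bU$ has more than one member, let $\cC(\bU)$ be a point.

\begin{lemma}\label{L:index}
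The set $\fS$ satisfies \ref{H:rel} and \ref{H:cont}, and has finitely many $\Gh$-orbits. Orthogonal sets have bounded size. If $\bU\sqsubseteq\bV$, then $K_\bU\cap K_\bV\ne\emptyset$.
\end{lemma}

\begin{proof}
The formal properties of the relations follow from Lemma \ref{L:relations}. The domains that occur in a chain in $\fS$ are pairwise nested or orthogonal. So any finitely many of their cores have a common point, by Lemma \ref{L:cores}. A point lies in the cores of at most $2^n+2n$ domains. This bounds chains and orthogonal sets, and proves the last claim.

Each $K_\bU$ contains a point outside the open horoballs, so some translate of it meets a fixed compact set. That set meets finitely many cores, so there are finitely many orbits.

Given $\bU\sqsubseteq\bW$, choose $U\in\bU$ and $W\in\bW$ with $U\sqsubseteq W$. Replacing $W$ in $\bW$ by the members of $W\ominus U$ gives the container.
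\end{proof}

\section{Proof of hierarchical hyperbolicity}\label{S:proof}

We first check the remaining axioms for single domains. The other elements of $\fS$ are handled in Section \ref{SS:end}.

\subsection{Bounded projections}

\begin{proposition}\label{P:rho}
If $U\sqsubset V$ or $U\pitchfork V$, then $\pi_V$ is defined on $K_U$, and
\[
\rho^U_V:=\pi_V(K_U)
\]
has uniformly bounded diameter.
\end{proposition}

\begin{proof}
\textbf{Case 1: the cores meet.} By \eqref{E:wall}, $V$ is a stratum or tree domain. By Lemma \ref{L:cores}, $\pi_V(K_U)=\pi_V(K_U\cap K_V)$. If $V=S$, then $K_U$ does not contain $S$, since $S$ is neither nested in $U$ nor orthogonal to it. So $K_U$ lies in a wall crossing $S$, and the diameter is at most $1$. If $V=T_i$, then for the same reason $K_U$ is a stratum on which $\zh_i$ is constant.

\textbf{Case 2: the cores are at least $3\eps$ apart.} Apply \ref{P1} to geodesics in $K_U$.

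\textbf{Case 3: the cores are as in Lemma \ref{L:parallel}.} If $y\in K_U-T$, then $p_Ty$ lies in $K_U\cap\partial T$, and is at least $10\eps$ from $K_V$ by \eqref{E:sep}. So $\pi_Vy\approx\pi_Vp_Ty$ by Lemma \ref{L:gate}. It remains to bound $\pi_V(K_U\cap T)$. If $V$ is a stratum, then all of $\pi_V(T)$ has diameter at most $1$. If $V$ is an angle domain, use \eqref{E:treeangle}.
\end{proof}

\subsection{Consistency}

\begin{proposition}
Axiom \ref{H:cons} holds for domains.
\end{proposition}

\begin{proof}
Let $U\pitchfork V$ and $x\in\cX$. We use the same three cases.

\textbf{Case 1.} By \eqref{E:wall} and the definition of $\perp$, we may assume that $V$ is a stratum and $U$ is a stratum or tree domain. Let $y=p_{K_U}x$. If $d(y,K_V)\ge\eps$, then $\pi_Vx\approx\pi_Vy\in\rho^U_V$ by Lemma \ref{L:gate}. Otherwise $\pi_Ux=\pi_Uy\approx\rho^V_U$, using \eqref{E:near} when $U$ is a tree domain.

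\textbf{Case 2.} Follow $[x,p_{K_U}x]$ until it first comes within $\eps$ of either core, and then go straight to that core. This path stays $\eps$ away from the other core, so \ref{P1} gives the result.

\textbf{Case 3.} Let $y=p_Tx\in\partial T$. If $y$ is within $\eps$ of $K_U$, then it is at least $10\eps$ from $K_V$ by \eqref{E:sep}. Lemma \ref{L:gate} and \ref{P1} then give $\pi_Vx\approx\pi_Vy\approx\rho^U_V$. The same holds with $U$ and $V$ exchanged.

So suppose $y$ is at least $\eps$ from both cores. By Lemma \ref{L:gate} we may replace $x$ by $y$. If one domain, say $V$, is a stratum, then $\pi_V(T)$ has diameter at most $1$, contains $\pi_Vy$, and meets $\rho^U_V$. Otherwise $U$ and $V$ are the angle domains of distinct cone points $q_U,q_V\in\Ch_i$. We may assume $\zh_iy$ is at least as near to $q_U$ as to $q_V$. Then $q_V\notin[\zh_iy,q_U]$, and \eqref{E:treeangle} gives $\pi_Vy\approx\rho^U_V$.
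\end{proof}

\subsection{Bounded geodesic image and large links}

\begin{proposition}\label{P:BGI}
Axiom \ref{H:BGI} holds for domains $U\sqsubset V$. If $V$ is a stratum, it holds for all $x,y\in\Bh$. If $V$ is a tree domain, it holds with $D=3\eps$.
\end{proposition}

\begin{proof}
Let $V=S$. By \ref{T1} and Proposition \ref{P:KR}, each point of $\pi_S([x,y])$ is close to any geodesic from $\pi_Sx$ to $\pi_Sy$. So if such a geodesic stays far enough from $\pi_S(K_U)$, then $[x,y]$ stays $\eps$ away from $K_U$. Apply \ref{P1}.

Let $V=T_i$ and $U=A_{H_q}$, so that $\rho^U_V=\{q\}$. Suppose $x,y\in\cX$ and $[\pi_Vx,\pi_Vy]$ stays $3\eps$ away from $q$. By \eqref{E:near}, the points $p_Tx$ and $p_Ty$ are at least $\eps$ from $H_q$. Lemma \ref{L:gate} and \eqref{E:treeangle} give $\pi_Ux\approx\pi_Up_Tx\approx\pi_Up_Ty\approx\pi_Uy$.
\end{proof}

\begin{proposition}
Axiom \ref{H:LL} holds for domains.
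\end{proposition}

\begin{proof}
For $V=T_i$, list the $A_{H_q}$ with $q$ within $3\eps$ of $[\pi_Vx,\pi_Vy]$. Cone points are more than $10\eps$ apart, so the list has linear size, and Proposition \ref{P:BGI} applies to the others.

For $V=S$, take a geodesic $y_0,\dots,y_m$ in $\cC(S)$ from $p_Sx$ to $p_Sy$. Mark the following walls crossing $S$:
\begin{itemize}
\item one containing $y_j$ and $y_{j+1}$, whenever $d(y_j,y_{j+1})>\eps$;
\item all those within $2\eps$ of a shallow $y_j$;
\item the horoball containing $y_j$, whenever $y_j$ is not shallow.
\end{itemize}
For each marked wall $K$, list $A_K$ and the members of $S\ominus A_K$. By \eqref{E:sep} the list has size $O(m+1)$. Let $U\sqsubset S$ be nested in no listed domain. For marked $K$, the domain $U$ is then neither equal nor orthogonal to the minimal domain $A_K$. So $\pi_U(K)$ is uniformly bounded by Proposition \ref{P:rho}.

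We claim that consecutive terms of $x,y_0,\dots,y_m,y$ have close images under $\pi_U$. We have just dealt with the steps inside marked walls. If $U$ is a stratum, then the steps of length at most $\eps$ are handled by the Lipschitz property, and the first and last steps by \ref{T2}. Otherwise $K_U$ is a wall crossing $S$. By \ref{P1} and Lemma \ref{L:gate}, it suffices to show that $d(y_j,K_U)>2\eps$ for all $j$. If this failed at a shallow $y_j$, then $K_U$ would be marked. If it failed at another $y_j$, then $K_U$ would meet a marked horoball. Either way $U$ would be equal or orthogonal to $A_K$ for a marked $K$. This proves the claim.

The indices $j$ with $y_j$ within $D+1$ of $\rho^U_S$ lie in an interval of uniformly bounded length. The claim bounds the change in $\pi_U$ across this interval and over the first and last steps. Proposition \ref{P:BGI} bounds it over the at most two remaining parts of the geodesic. So $\pi_Ux\approx\pi_Uy$.
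\end{proof}

\subsection{Partial realization}

\begin{proposition}\label{P:real}
Axiom \ref{H:real} holds for domains.
\end{proposition}

\begin{proof}
Let $\bU$ be an orthogonal set, with targets $\xi_U\in\cC(U)$. We first find $y\in K_\bU$, outside the open horoballs, such that $\pi_Uy\approx\xi_U$ for all members other than angle domains.

If $\bU$ contains a stratum $S$, then its other members are angle domains and $K_\bU=S$. Take a vertex nearest $\xi_S$, and lower its depth to $0$ if it is in a horoball. This moves it at most one edge in $\cC(S)$. If $\bU$ contains a cusp domain of $T$, then each member other than $A_T$ is some $T_i$ or some $A_{H_q}$ with $q\in\Ch_i$, and no $i$ occurs twice. Choose $y\in\partial T$ with $\zh_iy=\xi_{T_i}$ or $\zh_iy=q$ accordingly. If $A_T\in\bU$, adjust $v(y)$ using Proposition \ref{P:center}(3). If $\bU$ has only angle domains, take any point of $K_\bU$ outside the open horoballs.

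Choose $x\in\cX$ within $\eps$ of $y$. The meridians of the hyperplanes $H$ with $A_H\in\bU$ fix $y$. By Proposition \ref{P:angle}(3), after applying powers of them to $x$ we have $\pi_{A_H}x\approx\xi_{A_H}$ for all these $H$, and still $d(x,y)\le\eps$.

By \ref{P2}, $\pi_Vx\approx\pi_Vy$ for every $V$ that is not an angle domain. This also holds for an angle domain $V$ such that $\rho^U_V$ is defined for some $U\in\bU$. Indeed, $K_V$ then misses $K_U$ by \eqref{E:wall}, so it is at least $10\eps$ from $y$ by \eqref{E:sep}, and \ref{P1} applies. Since $\pi_Vy\in\rho^U_V$ whenever the latter is defined, $x$ is as required.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{L:distance}
If $x,y\in\cX$ and $d_U(x,y)\le\kappa$ for all $U$, then their distance in $\Bh$ is bounded in terms of $\kappa$.
\end{lemma}

\begin{proof}
We bound the length of $\gamma=[p_Sx,p_Sy]$ for all strata $S$, by induction on dimension. The case of a point is trivial, and the case $S=\Bh$ is the lemma.

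Let $K$ be a wall crossing $S$. The projections of $x$ and $y$ to $S\cap K$ are boundedly far apart. This holds by induction if $K$ is a hyperplane, and by Lemma \ref{L:horoball} and \ref{T2} if $K$ is a horoball. By \ref{T2}, the same is true of the projections of the ends of $\gamma$. So $p_\gamma(S\cap K)$ has bounded diameter by \ref{T3}. Hence $p_\gamma$ moves a bounded distance along each edge of $\cC(S)$. It fixes the ends of $\gamma$, which are joined by at most $\kappa$ edges.
\end{proof}

\begin{proposition}
Axiom \ref{H:uniq} holds.
\end{proposition}

\begin{proof}
Suppose not. Since $\cX$ has finitely many orbits, there are $\kappa$, a point $x\in\cX$, and distinct points $y_m\in\cX$ with $d_U(x,y_m)\le\kappa$ for all $U$ and $m$. Let $\gamma_m:[0,1]\to\Bh$ be the constant speed geodesic from $x$ to $y_m$. By Lemma \ref{L:distance} these maps have a common Lipschitz constant. Take all limits in $m$ along a non-principal ultrafilter, so that sequences in compact sets converge.

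The set of $s$ for which $\gamma_m(s)$ converges contains $0$, and is closed because $\Bh$ is complete. Let $s$ be its maximum and $p=\lim\gamma_m(s)$. Since $\cX$ is closed and discrete, $s<1$. Take a small chart centered at $p$. Choose $s'>s$ so that $\gamma_m(s')$ lies in the concentric ball of half the radius for almost all $m$. The coordinates $w$ of $\gamma_m(s')$ converge.

Let $H=\{w_j=0\}$ be a hyperplane through $p$ for which the limit of $w_j$ is nonzero. For some $\eta>0$ and almost all $m$,
\[
d(\gamma_m(s),H)<\eta\le d(\gamma_m(s'),H).
\]
By convexity, $\gamma_m([s',1])$ stays $\eta$ away from $H$. Let $\theta_o$ be an angle function for $H$. The numbers $\theta_o(y_m)$ are bounded, since $d_{A_H}(x,y_m)\le\kappa$. By parts (4) and (2) of Proposition \ref{P:angle}, $\arg w_j$ is bounded at the points $\gamma_m(s')$, so it converges. As this holds for every such $H$, the points $\gamma_m(s')$ converge. This contradicts the choice of $s$.
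\end{proof}

\subsection{Conclusion}\label{SS:end}

\begin{proof}[Proof of Theorem \ref{T:main}]
The complement of the walls is open. It is also connected, since a path in $\Bh^\circ$ can be pushed out of the horoballs by lowering $t$. Represent the finitely many orbits of edges of $\cX$ equivariantly by piecewise geodesic paths in this complement. These paths have boundedly many pieces and keep a fixed distance from all walls. Every core except $\Bh$ lies in a wall. So \ref{P1} shows that the maps $\pi_U$ with $U\ne\Bh$ are uniformly coarsely Lipschitz on $\cX$, and for $U=\Bh$ this is clear. They are coarsely onto by Proposition \ref{P:real}. This is \ref{H:proj}, and Lemma \ref{L:index} gives \ref{H:rel} and \ref{H:cont}.

It remains to pass from domains to $\fS$. Put $\rho^\bU_\bV=\pi_\bV(K_\bU)$ whenever it is required. If a domain $V$ is neither nested in $\bU$ nor orthogonal to it, then $\rho^U_V$ is defined for some $U\in\bU$, and $\emptyset\ne\rho^\bU_V\subset\rho^U_V$. Together with the last claim of Lemma \ref{L:index}, this gives \ref{H:rho}. It also gives \ref{H:real}, by applying Proposition \ref{P:real} to the union of the given orthogonal sets. Axioms \ref{H:cons} and \ref{H:BGI} are trivial when either space is a point. For \ref{H:LL} at a set with several members, list its members. Axiom \ref{H:uniq} is unaffected.

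All the spaces, projections and relations are $\Gh$-equivariant, and $\fS$ has finitely many orbits by Lemma \ref{L:index}. So $\Gh$ is an HHG.
\end{proof}

\subsection{The motivating application}
Theorem \ref{T:cubic} follows as in \cite[Section 11]{AW}. By \cite[Theorem 2.20]{ACT}, the moduli space is $\Gamma\backslash(B-\cH)$ with $n=4$. Here $\Gamma$ is the projective automorphism group of the Eisenstein lattice with form $-|x_0|^2+|x_1|^2+\dots+|x_4|^2$, and $\cH$ is the locally finite arrangement defined by the lattice vectors of norm $1$. The arrangement is orthogonal, and there is one orbit of cusps \cite[Lemma 7.28, Theorems 7.21 and 8.2]{ACT}. The cusp $(1,1,0,0,0)$ is a limit point of the stratum $x_2=x_3=x_4=0$, so Theorem \ref{T:main} applies.

\end{document}
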